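\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\newterm}{\textsf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
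\newcommand{\D}{\op{D}}
\newcommand{\dbcoh}[1]{\op{D}^{\op{b}}(\op{coh}#1)}
\newcommand{\Crit}{\op{Crit}}
\newcommand{\Cone}{\op{Cone}}
\newcommand{\Conv}{\op{Conv}}
\newcommand{\ord}{\op{ord}}

\title{Minimal Toric Exoflops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelly and Malter use exoflops to construct crepant categorical resolutions of Calabi-Yau complete intersections in toric stacks, assuming that two cones are completely split reflexive Gorenstein. We attach to the potential a canonical category, defined without such assumptions. It resolves every complete intersection with that potential which is a minimal model in a toric sense, whether Calabi-Yau or not. It embeds in every other exoflop resolution, and in the derived category of every smooth complete intersection with that potential. In the generic Calabi-Yau case we determine exactly when it is a Calabi-Yau category. When it is, it comes from a smooth complete intersection in codimension one and in dimension at most three, but not always in dimension four.
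\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The exoflop, due to Aspinwall \cite{Aspinwall}, resolves a complete intersection $\cZ$ by modifying its gauged Landau-Ginzburg (LG) model. Singularities of $\cZ$ make the critical locus of the potential $W$ non-proper. A partial compactification that restores properness gives a crepant categorical resolution \cite{FK18}. Varying the GIT quotient sometimes identifies this resolution with the derived category of a second complete intersection.

Kelly and Malter developed this method in toric stacks. Their main theorem \cite[Theorem 1.2]{KM} concerns a Calabi-Yau complete intersection $\cZ$ with generic coefficients. It assumes that the cone $\sigma_W$ spanned by the exponents of $W$ and its dual are completely split reflexive Gorenstein. It concludes that a smooth Calabi-Yau complete intersection $\cZ'$ is a crepant categorical resolution of $\cZ$, and is derived equivalent to $\cZ$ if $\cZ$ is smooth. Earlier equivalences of this kind appear in \cite{FK14, FK19, DFK, Malter}.

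Newton polytopes of Calabi-Yau complete intersections need not be reflexive; see \cite{ACG26} for a large class of examples. Kelly and Malter also note that they have no uniform theorem outside the Calabi-Yau case. Furthermore, different partial compactifications give different resolutions, and one would like a smallest one. Kuznetsov's conjecture that minimal categorical resolutions exist \cite{Kuz08} was recently disproved by Hu and Schimpf \cite{HS}. We show that a minimal resolution does exist among toric exoflops, in a setting that contains that of \cite[Theorem 1.2]{KM}. We then study when it is geometric.

\subsection{How the minimal exoflop works}

We compactify as far as the monomials of $W$ allow, which is to the whole cone $\sigma_W^\vee$. We then pass to a toric minimal model of this cone and let $\cM(W)$ be its factorization category. In the language of Favero, Kaplan and Kelly \cite{FKK}, this is a Kuznetsov category of the gauged linear sigma model whose coordinates are the Hilbert basis of $\sigma_W^\vee$.

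Fans with the same support are compared by a familiar wall-crossing argument \cite{BFK, HL, FK18}. The difficulty is to compare fans with different supports, because a partial compactification may create new critical points. This was handled by checking containments of ideals in \cite{FK19, Malter}, and by indecomposability of connected Calabi-Yau categories in \cite{KM}. Our main tool is Proposition~\ref{extension}: a model with proper critical locus can always be enlarged to one with support $\sigma_W^\vee$ without adding any critical point. This needs neither genericity nor a Calabi-Yau condition.

\subsection{Precise results}\label{precise}

Let $M$ and $N$ be dual lattices of rank $d$, and let $\Sigma$ be a projective simplicial fan in $N_\R$. Let $\cZ=Z(f_1,\dots,f_r)\subseteq\cX_\Sigma$ be a nonempty complete intersection, where $f_i$ is a section of a torus-invariant divisor $D_i$. View $f_i$ as a Laurent polynomial with Newton polytope $\Delta_i$, and put
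\[
\Delta=\Delta_1+\dots+\Delta_r,\qquad W=u_1f_1+\dots+u_rf_r .
\]
We assume throughout that $\dim\Delta=d$. Another complete intersection $\cZ'=Z(f'_1,\dots,f'_{r'})\subseteq\cX_{\Sigma'}$ \newterm{has potential $W$} if an isomorphism of lattices carries $\sum u'_if'_i$ to $W$. This allows a change of toric compactification, and also a regrouping of the monomials among the equations.

We call $\cZ$ \newterm{minimal} if $K_{\cX_\Sigma}+\sum D_i$ is nef and the pair $(\cX_\Sigma,\sum Z(f_i))$ has log discrepancy at least $1$ along every toric valuation. Definition~\ref{def minimal} gives the combinatorial form, and \cite{Batyrev} treats minimal models of hypersurfaces. We call $\cZ$ \newterm{Calabi-Yau} if $\sum_iD_i=\sum_\rho D_\rho$. In that case $\cZ$ is minimal if and only if $0$ is an interior point of $\Delta$.

\begin{theorem}\label{main}
Suppose that the coefficients of $W$ are generic or, more generally, that $W$ has a proper model (Definition~\ref{def model}). Then the category $\cM(W)$, which depends only on $W$, is homologically smooth and proper, and the following hold.
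\begin{itemize}
\item[(i)] If $\cZ$ is minimal, there is a crepant categorical resolution
\[
F:\cM(W)\to\dbcoh{\cZ},\qquad G:\op{Perf}\cZ\to\cM(W).
\]
\item[(ii)] If $\cZ$ is minimal and $F':\mathcal D\to\dbcoh{\cZ}$ is any exoflop resolution, there is a fully faithful functor $\epsilon:\cM(W)\to\mathcal D$ with $F'\circ\epsilon\cong F$.
\item[(iii)] If $\cZ'$ is any smooth complete intersection with potential $W$, then $\cM(W)$ is an admissible subcategory of $\dbcoh{\cZ'}$. If $\cZ'$ is also minimal, then $\cM(W)\cong\dbcoh{\cZ'}$.
\end{itemize}
\end{theorem}

The next statement contains \cite[Theorem 1.2]{KM}. It allows arbitrary coefficients, and requires no convexity of, or containment between, the supports of the two LG models.

\begin{corollary}\label{CY corollary}
Let $\cZ$ be Calabi-Yau with $0\in\op{int}\Delta$. Let $\cZ'$ be any smooth Calabi-Yau complete intersection of the same dimension with potential $W$. Then $\dbcoh{\cZ'}$ is a crepant categorical resolution of $\cZ$, and it embeds in every exoflop resolution. If $\cZ$ is smooth, then $\cZ$ and $\cZ'$ are derived equivalent.
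\end{corollary}

One would like such a $\cZ'$ to exist always. It does not, and our second theorem describes the obstruction. Let $\nu$ be the set of lattice points of $\sigma_W^\vee\subseteq N_\R\times\R^r$ whose last $r$ coordinates sum to $1$.

\begin{theorem}\label{geometric}
Let $\cZ$ be Calabi-Yau, with $0\in\op{int}\Delta$ and generic coefficients. Consider the following conditions.
\begin{itemize}
\item[(a)] There is a smooth Calabi-Yau complete intersection of dimension $\dim\cZ$ with potential $W$.
\item[(b)] $\cM(W)$ is the derived category of a smooth projective equidimensional Deligne-Mumford stack.
\item[(c)] Some exoflop resolution of $\cZ$ is a Calabi-Yau category. Equivalently, $\cM(W)$ is one.
\item[(d)] For some, equivalently every, regular triangulation of $\nu$, no cone in the boundary of $\Cone(\nu)$ is critical. This is a condition on the exponents of $W$ alone (Definition~\ref{def critical}).
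\end{itemize}
Then \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}$\Leftrightarrow$\textup{(d)}. All four conditions hold if $\dim\cZ\le2$. All four are equivalent if $r=1$ or $\dim\cZ=3$.
\end{theorem}

These ranges are sharp. The conditions fail for a quintic threefold with one node (\S\ref{quintic}), and (d) does not imply (a) for fourfolds of codimension two (\S\ref{fourfold}). The quintic also shows that Theorem~\ref{main}(ii) does not extend to all crepant categorical resolutions.

Finally, for generic coefficients, all minimal complete intersections with potential $W$ are birational (Proposition~\ref{birational}). In this setting, that answers a question raised in \cite[\S6.2]{KM}.

\section{Background on factorization categories}

We work over $\C$.

\subsection{Toric gauged LG models}

Put $\bar N=N\times\Z^r$, with dual lattice $\bar M$. Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$ and let $\n=e_1+\dots+e_r$. Write $W=\sum_{m\in\Xi}c_mx^m$ with $\Xi\subset\bar M$ and all $c_m\neq0$. Then $\langle m,\n\rangle=1$ for $m\in\Xi$. Since $\dim\Delta=d$, the cone $\sigma_W=\Cone(\Xi)$ has full dimension, so $\sigma_W^\vee$ is strictly convex.

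Unless stated otherwise, fans are simplicial and their maximal cones have full dimension. They are also stacky: each ray has a chosen nonzero lattice point, its \newterm{generator}, which need not be primitive. We identify a cone with its set of generators.

Let $\Psi$ be a fan with generators in a finite set $A\subset\sigma_W^\vee\cap\bar N\setminus\{0\}$. Let $U_\Psi\subseteq\A^A$ consist of the points whose vanishing coordinates form a cone of $\Psi$. Let $\Gamma$ be the preimage of the one-parameter subgroup $\n$ under $\Gm^A\to\bar N\otimes\Gm$, and let $\chi:\Gamma\to\Gm$ be the induced character. Writing $x^m=\prod_ax_a^{\langle m,a\rangle}$ makes $W$ a polynomial of weight $\chi$. Set
\[
\cX_\Psi=[U_\Psi/\ker\chi],\qquad \D(\Psi)=\op{D}^{\op{abs}}[U_\Psi,\Gamma,W].
\]
The latter is the idempotent complete factorization category of \cite[\S2.1]{FK18}, in which $[2]=-\otimes\cO(\chi)$. Neither depends on $A$.

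Write $\Crit(\Psi)\subseteq\cX_\Psi$ for the critical locus of $W$, and $O_S$ for the torus orbit of a cone $S$. The \newterm{$R$-charge} is the action of $\Gm$ on $\cX_\Psi$ through $\n$. It scales $W$ with weight one, so $W$ vanishes on $\Crit(\Psi)$. Each maximal cone $\kappa$ gives a chart with coordinates $(x_a)_{a\in\kappa}$. We let $\ell_\kappa\in\bar M_\Q$ be the linear function equal to $1$ on the generators of $\kappa$.

Let $n_\rho$ be the generators of $\Sigma$ and write $D_i=\sum_\rho a_{\rho i}D_\rho$. The total space of $\bigoplus_i\cO(-D_i)$ is given by a fan $\Sigma_{-D}$ with generators $v_\rho=n_\rho+\sum_ia_{\rho i}e_i$ and $e_1,\dots,e_r$. Its support contains $\n$ in its interior. Its critical locus is $\{f=0,\ \sum u_i\,df_i=0\}$. This is proper if and only if it lies in the zero section, that is, if and only if $Z(f_1,\dots,f_r)$ is empty or smooth of codimension $r$.

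\subsection{Regular fans and models}\label{regular}

Let $A\subset\bar N\setminus\{0\}$ be a finite spanning set, and let $h\in\R^A$ be a vector of heights. For a basis $\kappa\subseteq A$ of $\bar N_\R$, let $h_\kappa$ be the linear function that agrees with $h$ on $\kappa$. Call $\kappa$ \newterm{lower} for $h$ if
\begin{equation}\label{lower}
\langle h_\kappa,a\rangle<h(a)\quad\text{for all }a\in A\setminus\kappa .
\end{equation}
This is an open convex condition on $h$. It persists when new points are added to $A$ with large heights.

Suppose $h$ is generic and some lower basis exists, which is automatic if $\Cone(A)$ is strictly convex. Then the lower bases are the maximal cones of a fan $\Psi_h$ with support $\Cone(A)$, on which $\max_\kappa h_\kappa$ is strictly convex. Such fans are called \newterm{regular} triangulations of $A$. They give the GIT quotients of $\A^A$ \cite[Chapters 14 and 15]{CLS}.

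\begin{definition}\label{def model}
A \newterm{model} of $W$ is a fan $\Phi$ with generators in $\sigma_W^\vee$, of one of the following two kinds:
\begin{itemize}
\item the fan $\Sigma'_{-D'}$ of a presentation $W=\sum u'_if'_i$ over a projective toric stack $\cX_{\Sigma'}$;
\item a regular fan whose support contains $\n$ in its interior.
\end{itemize}
The model is \newterm{proper} if $\Crit(\Phi)$ is proper.
\end{definition}

\begin{lemma}\label{models}
Let $\Phi$ be a model.
\begin{itemize}
\item[(a)] There are heights for which all maximal cones of $\Phi$ are lower.
\item[(b)] There is a complete regular fan $\bar\Phi$, having $-\n$ as a generator, such that $\Phi$ consists of the cones of $\bar\Phi$ that do not contain $-\n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\Phi=\Sigma'_{-D'}$, pull back a strictly convex function on $\Sigma'$ to get (a), and take the fan of the projective completion of the bundle to get (b). For regular $\Phi$, part (a) is the definition. For (b), add $-\n$ with a large generic height. The resulting fan is complete and contains $\Phi$. Its cones without $-\n$ lie in $|\Phi|$, so they belong to $\Phi$.
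\end{proof}

\subsection{Categorical resolutions}

We follow \cite{FK18, KM}. A \newterm{crepant categorical resolution} of $\cZ$ is a homologically smooth and proper category $\mathcal D$ with functors $F:\mathcal D\to\dbcoh{\cZ}$ and $G:\op{Perf}\cZ\to\mathcal D$, such that $G$ is left and right adjoint to $F$ and $\op{Id}\to FG$ is an isomorphism. This is weak crepancy in the terminology of \cite{Kuz08}. We use the following known results.

\begin{theorem}\label{known}
Let $\Psi$ be a fan with generators in $\sigma_W^\vee$.
\begin{itemize}
\item[(a)] \cite[Proposition 4.8]{Hirano} There is an equivalence $\D(\Sigma_{-D})\cong\dbcoh{\cZ}$.
\item[(b)] \cite[Theorem 1.2 and \S2.2]{FK18} If $\Crit(\Psi)$ is proper, then $\D(\Psi)$ is homologically smooth and proper, with Serre functor $\mathsf S=-\otimes\omega_{U_\Psi}[d+r]$.
\item[(c)] \cite[Proposition 1.14]{Orlov}, \cite{FK19} If $\Phi\subseteq\Psi$ and $\Crit(\Phi)=\Crit(\Psi)$, then restriction $\D(\Psi)\to\D(\Phi)$ is an equivalence.
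\item[(d)] \cite[Theorem 3.7]{FK18}, \cite[Theorem 3.7]{KM} If $\Sigma_{-D}\subseteq\Psi$ and $\D(\Psi)$ is homologically smooth and proper, then restriction and extension by zero make $\D(\Psi)$ a crepant categorical resolution of $\cZ$.
\end{itemize}
\end{theorem}

An \newterm{exoflop resolution} of $\cZ$ is a resolution as in (d) with $\Psi$ regular. This includes the resolutions of \cite[Theorems 1.1 and 1.2]{KM}, where the flop replaces $\D(\Psi)$ by an equivalent category.

\begin{lemma}\label{properness}
Let $\Psi$ be a regular model.
\begin{itemize}
\item[(a)] For a critical point $q$, let $\cO_q\in\D(\Psi)$ be the structure sheaf of the closure of its $\Gamma$-orbit. Then $\cO_q$ is nonzero on every invariant open neighborhood of $q$.
\item[(b)] The following are equivalent: $\Crit(\Psi)$ meets no orbit $O_S$ with $S$ in the boundary of $|\Psi|$; the locus $\Crit(\Psi)$ is proper; the category $\D(\Psi)$ is proper.
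\end{itemize}
\end{lemma}

\begin{proof}
(a) Near $q$ the orbit is smooth, cut out by part of a coordinate system $s_1,\dots,s_k$, and $W=\sum s_ig_i$. Since $dW(q)=0$, all $g_i$ vanish at $q$. So the Koszul factorization representing $\cO_q$ has zero differential on its fiber at $q$, and is nonzero.

(b) Orbits of interior cones have proper closures, so the first condition implies the second. The second implies the third by Theorem~\ref{known}(b). Suppose $q\in O_S$ is critical and $S$ lies in the boundary. Choose a nonzero $m\in|\Psi|^\vee\cap\bar M$ vanishing on $S$. Then $x^m$ is invertible near $q$, and $k=\langle m,\n\rangle>0$. By (a), the powers of $x^m$ give nonzero maps $\cO_q\to\cO_q[2kj]$ for all $j\ge0$. Hence $\D(\Psi)$ is not proper.
\end{proof}

\section{Partial compactifications without new critical points}

The coefficients of $W$ are arbitrary in this section.

\begin{proposition}\label{extension}
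Every proper model $\Phi$ is a subfan of a regular fan $\Phi^+$ with $|\Phi^+|=\sigma_W^\vee$ and $\Crit(\Phi^+)=\Crit(\Phi)$.
\end{proposition}

\begin{proof}
Take $\bar\Phi$ as in Lemma~\ref{models}, and intersect its cones with $\sigma_W^\vee$. This gives a subdivision of $\sigma_W^\vee$, not necessarily simplicial, which contains $\Phi$ and carries a strictly convex function. On each new ray choose a generator that is an integral combination of the generators of a cone of $\bar\Phi$ containing it. Perturb the values of the convex function on all generators generically. The result is a regular fan $\Phi^+$ refining the subdivision, with no further rays. Simplicial cones are not subdivided, so $\Phi\subseteq\Phi^+$.

Fix $S\in\Phi^+\setminus\Phi$. We must show that $O_S$ contains no critical point. The smallest cone of $\bar\Phi$ containing $S$ has the form $\bar\tau=\tau\cup\{-\n\}$. Choose a maximal cone of $\bar\Phi$ containing $\bar\tau$. Denote the coordinates of its chart by $x=(x_a)_{a\in\tau}$, by $t$ for $-\n$, and by $z$ for the rest. In this chart
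\[
W=P(x,z)/t
\]
for a polynomial $P$.

Let $V$ be the set of new generators lying in $\bar\tau$. It is nonempty. Each $v\in V$ spans an extremal ray of $\bar\tau\cap\sigma_W^\vee$ and has the form
\[
v=\sum_{a\in\tau}c_a(v)\,a-\delta(v)\,\n,\qquad c_a(v)\ge0,\quad\delta(v)>0 .
\]
The condition $v\in\sigma_W^\vee$ says that
\begin{equation}\label{inequalities}
\sum_{a\in\tau}c_a(v)\langle m,a\rangle\ge\delta(v)\quad\text{for all }m\in\Xi .
\end{equation}
In particular no $m\in\Xi$ vanishes on $\tau$, so $P(0,z)$ is identically zero.

Since $V$ is nonempty, the generators indexing $x$, $z$ and $V$ span $\bar N_\R$. So any point $q\in O_S$ has a representative with Cox coordinates $x$, $(y_v)_{v\in V}$ and $z=z_0$, all other coordinates being $1$. In these coordinates
\begin{equation}\label{pullback}
W=P(x',z)/t',\qquad x'_a=x_a\prod_{v\in V}y_v^{c_a(v)},\qquad t'=\prod_{v\in V}y_v^{\delta(v)} .
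\end{equation}
As $S$ meets the relative interior of $\bar\tau$, we have $x'=0$ at $q$.

We claim that $\partial_bP(0,z_0)\neq0$ for some $b\in\tau$. Otherwise all points $(x,t,z)=(0,t,z_0)$ with $t\ne0$ belong to $\Crit(\Phi)$. Their limit as $t\to0$ lies in $\cX_{\bar\Phi}\setminus\cX_\Phi$. This is impossible, because $\Crit(\Phi)$ is proper and hence closed in $\cX_{\bar\Phi}$.

Next we claim that $c_b(v)=\delta(v)$ for this $b$ and every $v\in V$. Some monomial of $P$ is $x_b$ times a monomial in $z$, so \eqref{inequalities} gives $c_b(v)\ge\delta(v)$. Lowering $c_b(v)$ to $\delta(v)$ preserves \eqref{inequalities}. Indeed, the left side is unchanged if $\langle m,b\rangle=0$, and remains at least $\delta(v)$ if $\langle m,b\rangle\ge1$. Thus $v$ is the sum of $(c_b(v)-\delta(v))b$ and a point of $\bar\tau\cap\sigma_W^\vee$ that is not proportional to $b$. Since $v$ is extremal, the claim follows.

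Therefore $x'_b=x_bt'$ in \eqref{pullback}, and
\[
\frac{\partial W}{\partial x_b}(q)=\partial_bP(0,z_0)\ne0. \qedhere
\]
\end{proof}

\section{Variation of GIT and the minimal exoflop}

\subsection{Minimal fans}

\begin{definition}\label{def minimal}
A fan with generators in $\sigma_W^\vee$ is \newterm{minimal} if $\langle\ell_\kappa,v\rangle\ge1$ for every maximal cone $\kappa$ and every nonzero $v\in\sigma_W^\vee\cap\bar N$. The complete intersection $\cZ$ is \newterm{minimal} if $\Sigma_{-D}$ is.
\end{definition}

For $n\in N$, the lowest point of $\sigma_W^\vee$ over $n$ is the lattice point
\[
\tilde n=\big(n,-\min\langle\Delta_1,n\rangle,\dots,-\min\langle\Delta_r,n\rangle\big).
\]
The other lattice points over $n$ are obtained by adding the $e_i$. Write $n=\sum c_\rho n_\rho$ in a cone of $\Sigma$. Let $\ord_nf_i\ge0$ be the least weight of a monomial of the section $f_i$ when $x_\rho$ has weight $c_\rho$. Then
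\begin{equation}\label{lift}
\tilde n=\sum_\rho c_\rho v_\rho-\sum_i(\ord_nf_i)\,e_i .
\end{equation}
So for $\kappa$ lying over that cone, $\langle\ell_\kappa,\tilde n\rangle$ is the log discrepancy of $(\cX_\Sigma,\sum Z(f_i))$ along $n$. The inequalities $\langle\ell_\kappa,v_\rho\rangle\ge1$ say that $K_{\cX_\Sigma}+\sum D_i$ is nef, and then this $\kappa$ minimizes $\langle\ell_\kappa,\tilde n\rangle$. This recovers the description in \S\ref{precise}.

Let $\one\in\R^A$ be the vector of ones. Since $(h-s\one)_\kappa=h_\kappa-s\ell_\kappa$, condition \eqref{lower} gives the following for $s\ge0$:
\begin{equation}\label{stays lower}
\text{if $\kappa$ is lower for $h$ and $\ell_\kappa\ge1$ on $A$, then $\kappa$ is lower for $h-s\one$.}
\end{equation}

\begin{lemma}\label{existence}
Minimal regular fans with support $\sigma_W^\vee$ exist, and every minimal model $\Phi$ is a subfan of one.
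\end{lemma}

\begin{proof}
Let $A$ be the Hilbert basis of $\sigma_W^\vee\cap\bar N$. It contains the generators of every minimal fan. For generic $h\in\R^A$ and $s\gg0$, every lower basis for $h-s\one$ has $\ell_\kappa\ge1$ on $A$, so $\Psi_{h-s\one}$ is minimal. Given $\Phi$, choose $h$ so that its maximal cones are lower, using Lemma~\ref{models}(a), and apply \eqref{stays lower}.
\end{proof}

\subsection{Wall crossing}

Suppose $\Cone(A)=\sigma_W^\vee$. The fan $\Psi_h$ changes only when $h$ crosses one of the finitely many hyperplanes $\lambda^\perp$, where $\sum\lambda_aa=0$ is a primitive integral relation with minimal support. Such a $\lambda$ is a one-parameter subgroup of $\ker\chi$. We use the following case of \cite[Theorem 3.5.2]{BFK}; see also \cite{HL} and \cite[\S\S4--5]{FK18}.

\begin{theorem}\label{wall}
Let $h_\pm$ be generic heights near a general point of $\lambda^\perp$, with $\pm\lambda\cdot h_\pm>0$. If $\lambda\cdot\one\ge0$, there is a fully faithful functor $\D(\Psi_{h_-})\to\D(\Psi_{h_+})$. It is an equivalence if $\lambda\cdot\one=0$. It is given by extending a factorization to the semistable locus of the wall and then restricting. In particular it commutes with restriction to $U_{\Psi_{h_-}}\cap U_{\Psi_{h_+}}$.
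\end{theorem}

We call a functor $\D(\Psi)\to\D(\Phi)$ \newterm{compatible} if it commutes with restriction to the union of the charts of the maximal cones common to $\Psi$ and $\Phi$.

\begin{proposition}\label{vgit}
Let $\Psi$ and $\Phi$ be regular fans with support $\sigma_W^\vee$, with $\Psi$ minimal. There is a compatible fully faithful functor $\D(\Psi)\to\D(\Phi)$. It is an equivalence if $\Phi$ is minimal.
\end{proposition}

\begin{proof}
Let $A$ consist of the generators of both fans. Write $\Psi=\Psi_g$ and $\Phi=\Psi_h$ with $g,h\in\R^A$ generic. By \eqref{stays lower}, $\Psi=\Psi_{g-s\one}$ for all $s\ge0$. For $s\gg0$, follow the segment from $g-s\one$ to $h-s\one$, and then the segment from $h-s\one$ to $h$. By genericity this path meets the hyperplanes one at a time.

Since $s$ is large, the first segment meets only hyperplanes with $\lambda\cdot\one=0$. For a hyperplane met by the second segment, choose the sign of $\lambda$ so that $\lambda\cdot\one>0$. The segment then crosses from the negative side to the positive side. Composing the functors of Theorem~\ref{wall} gives a fully faithful functor $\D(\Psi)\to\D(\Phi)$.

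A common maximal cone is lower at the three corners of the path by \eqref{stays lower}. By convexity it is lower along the whole path, so the functor is compatible. If $\Phi$ is minimal, the fan is constant along the second segment, and the functor is an equivalence.
\end{proof}

\begin{definition}
Set $\cM(W)=\D(\Psi)$, where $\Psi$ is any minimal regular fan with support $\sigma_W^\vee$. By Proposition~\ref{vgit}, this is independent of $\Psi$ up to compatible equivalence.
\end{definition}

\subsection{Categorical consequences}

\begin{theorem}\label{comparison}
Let $\Psi$ be a minimal regular fan with support $\sigma_W^\vee$, and let $\Phi$ be a proper model.
\begin{itemize}
\item[(a)] There is a compatible fully faithful functor $\epsilon:\D(\Psi)\to\D(\Phi)$.
\item[(b)] The model $\Psi$ is proper.
\item[(c)] If $\Phi\subseteq\Psi$, then $\Crit(\Psi)=\Crit(\Phi)$, and restriction is an equivalence.
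\end{itemize}
\end{theorem}

\begin{proof}
Take $\Phi^+$ from Proposition~\ref{extension}. Restriction $\D(\Phi^+)\to\D(\Phi)$ is an equivalence by Theorem~\ref{known}(c). Composing it with the functor $\D(\Psi)\to\D(\Phi^+)$ of Proposition~\ref{vgit} gives (a). Thus $\D(\Psi)$ is a full subcategory of a proper category, and (b) follows from Lemma~\ref{properness}(b).

If $\Phi\subseteq\Psi$, compatibility says that $\epsilon$ is the restriction functor. So restriction is fully faithful. A critical point $q$ outside the open substack $\cX_\Phi$ would give a nonzero object $\cO_q$ restricting to zero. Hence there is no such point, and Theorem~\ref{known}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that a generic $W$ has a proper model. Let $\Sigma'$ be a projective simplicial refinement of the normal fan of $\Delta$, and let $D'_i$ be the nef divisor with polytope $\Delta_i$. The monomials of each $f_i$ have no common zero on $\cX_{\Sigma'}$. By Bertini's theorem, $\Sigma'_{-D'}$ is a proper model.

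Now suppose $W$ has a proper model. Then $\cM(W)$ is homologically smooth and proper by Theorems~\ref{comparison}(b) and~\ref{known}(b). If $\cZ$ is minimal, Lemma~\ref{existence} lets us compute $\cM(W)$ with a fan $\Psi\supseteq\Sigma_{-D}$. Theorem~\ref{known}(d) then gives (i).

An exoflop resolution comes from a regular model $\Phi\supseteq\Sigma_{-D}$, which is proper by Lemma~\ref{properness}(b). The maximal cones of $\Sigma_{-D}$ are common to $\Psi$ and $\Phi$, so Theorem~\ref{comparison}(a) gives (ii).

For (iii), apply Theorem~\ref{comparison}(a) to the proper model $\Sigma'_{-D'}$ of $\cZ'$. The image is admissible because both categories are smooth and proper. If $\cZ'$ is minimal, choose $\Psi\supseteq\Sigma'_{-D'}$ and apply Theorem~\ref{comparison}(c).
\end{proof}

\begin{remark}
For generic coefficients, $\cZ$ has an exoflop resolution even if it is not minimal. Extend $\Sigma_{-D}$ to any regular fan with support $\sigma_W^\vee$. On the orbit of a boundary cone some monomial of $W$ is nonzero, so Bertini's theorem excludes critical points there. Minimality of $\cZ$ is what provides a canonical smallest resolution.
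\end{remark}

\section{Minimal exoflops for Calabi-Yau complete intersections}

In this section $\cZ$ is Calabi-Yau. Then $\m=e_1^*+\dots+e_r^*$ equals $1$ on all generators of $\Sigma_{-D}$, and $\langle\m,\n\rangle=r$. For $n\in N$ put
\begin{equation}\label{theta}
\theta(n)=\langle\m,\tilde n\rangle=-\min\langle\Delta,n\rangle=\sum_\rho c_\rho-\sum_i\ord_nf_i ,
\end{equation}
with notation as in \eqref{lift}. This is an integer. So $\cZ$ is minimal if and only if $\theta(n)>0$ for all $n\neq0$, that is, if and only if $0\in\op{int}\Delta$. In that case
\[
\nu=\{e_1,\dots,e_r\}\cup\{\tilde n\mid\theta(n)=1\}.
\]

\begin{lemma}\label{same m}
Let $\cZ$ and $\cZ'$ be Calabi-Yau complete intersections of the same dimension with potential $W$. If $\cZ$ is minimal, then so is $\cZ'$, and the generators of $\Sigma'_{-D'}$ lie in $\nu$.
\end{lemma}

\begin{proof}
Since $\dim\cZ=\op{rk}\bar N-2r$, we have $r'=r$. Let $\m'$ be the element equal to $1$ on the generators of $\Sigma'_{-D'}$. Then $\m-\m'$ is nonnegative on $|\Sigma'_{-D'}|$ and vanishes at its interior point $\n$. Hence $\m=\m'$.
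\end{proof}

\begin{proof}[Proof of Corollary~\ref{CY corollary}]
The model $\Sigma'_{-D'}$ is proper, and it is minimal by Lemma~\ref{same m}. Apply Theorem~\ref{main}.
\end{proof}

In \cite[Theorem 1.2]{KM} the smooth Calabi-Yau $\cZ'$ satisfies $|\Sigma'_{-D'}|=\sigma_W^\vee$, so it is minimal. By Lemma~\ref{same m} so is $\cZ$. Thus that theorem is a case of Corollary~\ref{CY corollary}.

\begin{remark}
For hypersurfaces the hypothesis $0\in\op{int}\Delta$ loses essentially nothing. Suppose a smooth Calabi-Yau hypersurface with potential $W$ exists and contains no toric divisor. For each cone $\tau$ of its fan, its equation has a monomial of degree at most one in the variables of $\tau$. If $\tau$ is a ray, it has one of degree zero. By \eqref{theta} this hypersurface is minimal, and Lemma~\ref{same m} gives $0\in\op{int}\Delta$.
\end{remark}

For the rest of the section, $0\in\op{int}\Delta$ and the coefficients are generic.

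\subsection{When the minimal exoflop is Calabi-Yau}

\begin{definition}\label{def critical}
For a linearly independent set $S\subseteq\nu$ and $a\in S$, put
\[
\Xi_a=\{m\in\Xi\mid\langle m,a\rangle=1\text{ and }\langle m,b\rangle=0\text{ for all }b\in S\setminus\{a\}\},
\]
and let $B(S)=\{a\in S\mid\Xi_a\neq\emptyset\}$. We call $S$ \newterm{critical} if no $m\in\Xi$ vanishes on all of $S$, and
\[
\dim\sum_{a\in B}\Conv(\Xi_a)\ge|B|\quad\text{for every nonempty }B\subseteq B(S).
\]
\end{definition}

The next lemma adapts the quasismoothness criterion of Artebani, Comparin and Guilbot \cite{ACG19}.

\begin{lemma}\label{strata}
The orbit $O_S$ contains a critical point of $W$ if and only if $S$ is critical. In that case the critical points in $O_S$ form a set of dimension $d+r-|S|-|B(S)|$.
\end{lemma}

\begin{proof}
In a chart, write $W=W_0(z)+\sum_{a\in S}x_aW_a(z)$ modulo terms of degree at least two in $(x_a)_{a\in S}$. The critical points in $O_S$ are given by $W_0=dW_0=0$ and $W_a=0$ for all $a \in S$. If $W_0\neq0$, there are none, by Bertini's theorem. Otherwise we have $|B(S)|$ equations on a torus, with independent generic coefficients and with supports affinely isomorphic to the $\Xi_a$. Such a system is solvable if and only if any $k$ of its Newton polytopes have a Minkowski sum of dimension at least $k$. The solution set then has the expected dimension \cite{Khovanskii}.
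\end{proof}

\begin{proposition}\label{CY criterion}
In Theorem~\ref{geometric}, \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}$\Leftrightarrow$\textup{(d)}.
\end{proposition}

\begin{proof}
Lemma~\ref{same m} and Theorem~\ref{main}(iii) show that (a) implies (b). The two forms of (c) agree by Theorem~\ref{main}(ii), since a full triangulated subcategory of a Calabi-Yau category is Calabi-Yau.

Fix any regular triangulation $\Phi$ of $\nu$. It is a minimal model, so it lies in a minimal regular fan $\Psi$ with support $\sigma_W^\vee$. By Lemmas~\ref{properness} and~\ref{strata}, condition (d) for $\Phi$ says that $\Phi$ is proper. It suffices to show that (c) holds if $\Phi$ is proper, and that (b) and (c) both fail otherwise.

If $\Phi$ is proper, then $\cM(W)\cong\D(\Phi)$ by Theorem~\ref{comparison}(c). The product of the coordinates on $\A^\nu$ is $x^\m$, so $\omega_{U_\Phi}\cong\cO(\chi^{-r})$. Hence $\mathsf S=[d-r]$, and (c) holds.

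Suppose $\Phi$ is not proper. Let $q\in\Crit(\Psi)$ be fixed by the $R$-charge, and let it lie in the chart of $\kappa$. For sufficiently divisible $k>0$ we have $\omega^{k}\cong\cO(\chi^{-k\langle\ell_\kappa,\n\rangle})$ on that chart. Therefore
\begin{equation}\label{fractional}
\mathsf S^k\cO_q\cong\cO_q[k\gamma_q],\qquad\gamma_q=d+r-2\langle\ell_\kappa,\n\rangle .
\end{equation}
If $q$ lies in $\cX_\Phi$, then $\gamma_q=d-r$. We can always find a nonzero object with this exponent in $\cM(W)$: compute $\cM(W)$ with a fan containing $\Sigma_{-D}$, and take a point of $\cZ$.

Since $\Psi$ is proper and $\Phi$ is not, $\Crit(\Psi)\setminus\cX_\Phi$ is nonempty, proper and invariant. So it contains a fixed point $q$, in the chart of some $\kappa\notin\Phi$. This $\kappa$ has a generator outside $\nu$, so $\ell_\kappa\ne\m$. By minimality $\ell_\kappa-\m$ is nonnegative on $\Cone(\nu)$, and hence positive at the interior point $\n$. Thus $\gamma_q<d-r$.

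So $\cM(W)$ has nonzero objects satisfying \eqref{fractional} with two different exponents. This cannot happen in a proper Calabi-Yau category, where no nonzero object is isomorphic to a nontrivial shift of itself. Nor can it happen on a smooth projective equidimensional stack, where comparing cohomology sheaves shows that the exponent is the dimension.
\end{proof}

\subsection{Geometric realization}

Let $\Sigma'$ be a projective simplicial fan in $N_\R$ whose generators satisfy $\theta(n_\rho)=1$. Setting $v_\rho=\tilde n_\rho$ defines divisors $D'_i$ with sum $\sum_\rho D_\rho$, and a minimal model $\Sigma'_{-D'}$ with generators in $\nu$. If this model is proper, its category is $\cM(W)\neq0$. The zero locus of the $f_i$ in $\cX_{\Sigma'}$ is then nonempty and smooth of codimension $r$, so condition (a) holds.

\begin{proposition}\label{hypersurfaces}
If $r=1$, then \textup{(d)} implies \textup{(a)}.
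\end{proposition}

\begin{proof}
Take $\Sigma'$ to be a projective simplicial refinement, without new rays, of the face fan of $\Conv\{n\mid\theta(n)=1\}$. Then $\Sigma'_{-D'}$ has support $\Cone(\nu)$, and it is regular by Lemma~\ref{models}(a). By (d) it is proper.
\end{proof}

For $r>1$ there may be no such fan with convex support. Instead we now fix $\Sigma'$ to have \emph{all} $n$ with $\theta(n)=1$ as generators. Such a fan is obtained from $\Sigma$ by star subdivisions. Let $\cZ'\subseteq\cX_{\Sigma'}$ be the zero locus of the $f_i$, and write $E=\cX_{\Sigma'_{-D'}}$. Every point of $\nu$ is now a generator of $\Sigma'_{-D'}$, which gives the following.

\begin{itemize}
\item[($*$)] Let $v\in\sigma_W^\vee\cap\bar N$ be nonzero and lie over a cone $\tau\in\Sigma'$. If $v$ is none of the $e_i$ and none of the $v_\rho$ with $\rho\in\tau$, then $\langle\m,v\rangle\ge2$.
\end{itemize}

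\begin{lemma}\label{low dimension}
\begin{itemize}
\item[(a)] The critical points in $E$ off the zero section form a set of dimension at most $\dim\cZ-2$. If $\dim\cZ\le2$, there are none.
\item[(b)] If $\dim\cZ=3$ and $\cZ'$ meets $O_\tau$, then the generators of $\tau$ are part of a basis of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a point lies in $O_S$ for a critical cone $S$ that omits some $e_j$. Consider
\[
v=\sum_{a\in S}a+\sum_{a\in B(S)}a-2\n .
\]
Every $m\in\Xi$ has $\sum_{a\in S}\langle m,a\rangle\ge1$, with equality only if $m\in\Xi_a$ for some $a \in B(S)$. So $v\in\sigma_W^\vee$. Its coefficient on $e_j$ is negative, so ($*$) gives $|S|+|B(S)|-2r\ge2$. Lemma~\ref{strata} now bounds the dimension by $d-r-2$. The last claim holds because the set is a union of one-dimensional orbits of the $R$-charge.

(b) Let $I$ be the set of $i$ such that $f_i$ vanishes identically on $O_\tau$. The remaining $r-|I|$ generic equations have a solution on a torus of dimension $d-|\tau|$. Hence $|\tau|-|I|\le d-r=3$.

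If the claim fails, there is a nonzero $n=\sum_{\rho\in\tau}c_\rho n_\rho\in N$ with $0\le c_\rho<1$. Put $n'=\sum_{\rho\in\tau}(1-c_\rho)n_\rho$. By \eqref{lift}, $\ord_nf_i+\ord_{n'}f_i$ is a nonnegative integer. It is positive for $i\in I$, because all coefficients of $n'$ are positive. So $\theta(n)+\theta(n')\le|\tau|-|I|\le3$. But neither $n$ nor $n'$ is zero or a generator of $\Sigma'$, so both terms are at least $2$. This is a contradiction.
\end{proof}

For threefolds we also need a standard bound from commutative algebra.

\begin{lemma}\label{koszul}
Let $R$ be a polynomial ring whose variables have positive rational degrees $k_1,\dots,k_p$. Let $J$ be generated by homogeneous elements of positive degrees $d_1,\dots,d_l$, and let $e=\dim R/J$. Then the local cohomology $H^e_{R_+}(R/J)$ vanishes in degrees greater than $\sum d_j-\sum k_i$.
\end{lemma}

\begin{proof}
Let $K_\bullet$ be the Koszul complex of the generators. Its homology modules have dimension at most $e$, so its $e$-th local hypercohomology is $H^e_{R_+}(R/J)$. The terms of $K_\bullet$ are free, so this group is a subquotient of $H^p_{R_+}(K_{p-e})$. Finally, $H^p_{R_+}(R)$ vanishes in degrees greater than $-\sum k_i$.
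\end{proof}

\begin{proposition}\label{threefolds}
If $\dim\cZ=3$ and \textup{(d)} holds, then $\cZ'$ is smooth of codimension $r$.
\end{proposition}

\begin{proof}
By Lemma~\ref{models}(a), $\Sigma'_{-D'}$ lies in a regular triangulation $\Phi=\Psi_h$ of $\nu$. By (d), $\Phi$ is proper. Suppose $E$ has a critical point off the zero section. Its limit under the $R$-charge as $t\to\infty$ is a fixed critical point outside $E$.

\emph{Step 1: choice of a fixed point.} For a fixed point $q$ in the chart of $\kappa$, put $\mu(q)=\langle h_\kappa,\n\rangle$. This does not depend on $\kappa$, since $\n$ lies in the span of the cone of $q$. Let $x\in O_S$ be a critical point that is not fixed, with limits $q_0$ and $q_\infty$ as $t\to0$ and $t\to\infty$. Then $\mu(q_0)$ and $\mu(q_\infty)$ are the right and left derivatives of $\max_\kappa h_\kappa$, in the direction $\n$, at a relative interior point of $S$. Since $\n$ is not in the span of $S$, strict convexity gives $\mu(q_0)>\mu(q_\infty)$.

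Choose a fixed critical point $q\notin E$ with $\mu(q)$ maximal, in the chart of $\kappa$. Write $\n=\sum_{a\in\kappa}w_aa$, so that $x_a$ has $R$-charge $w_a$. All coordinates with $w_a\neq0$ vanish at $q$. The set $L=\{a\mid w_a<0\}$ is nonempty. Otherwise $\kappa$ would contain the interior point $\n$ of $|\Sigma'_{-D'}|$, and $q$ would lie in $E$.

Let $Q$ be the set of critical points of $W$ in the affine space $q+\A^L$ of the chart. Any $x\in Q\setminus\{q\}$ tends to $q$ as $t\to\infty$. By the choice of $q$, its limit as $t\to0$ lies in $E$. Since $E$ is open and invariant, $x$ lies in $E$, off the zero section. Lemma~\ref{low dimension}(a) gives $\dim Q\le1$.

\emph{Step 2: a vector in $\sigma_W^\vee$.} For rational $\delta>0$, consider the nonzero vector
\begin{equation}\label{truncation}
v=\delta\Big(\sum_{w_a<0}|w_a|\,a-\sum_{w_b>1}(w_b-1)\,b\Big)=\delta\Big(\sum_{w_a>0}\min(w_a,1)\,a-\n\Big).
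\end{equation}
For $m\in\Xi$, the numbers $\langle m,a\rangle$ are nonnegative integers with $\sum w_a\langle m,a\rangle=1$. Hence $\sum_{w_a>0}\min(w_a,1)\langle m,a\rangle\ge1$. So $v\in\sigma_W^\vee$, and $\langle\m,v\rangle>0$.

Grade $R=\C[x_a\mid a\in L]$ by $\deg x_a=\delta|w_a|$. The restriction of $\partial_bW$ to $q+\A^L$ is homogeneous of degree $\delta(w_b-1)$ and vanishes at $q$. It is therefore zero unless $w_b>1$. The restrictions with $w_b>1$ generate an ideal $J$ defining $Q$. By Lemma~\ref{koszul},
\begin{equation}\label{vanishing}
H^{\dim Q}_{R_+}(R/J)\text{ vanishes in degrees greater than }-\langle\m,v\rangle .
\end{equation}
If $\dim Q=0$, this module is $R/J$, which is nonzero in degree $0$. So $\dim Q=1$.

\emph{Step 3: integrality.} Pick $x\in Q\setminus\{q\}$. It lies in $O_S$ for a face $S$ of $\kappa$ that belongs to $\Sigma'_{-D'}$ and omits some $e_j$. Every $a$ with $w_a>0$ belongs to $S$. Choose $\delta$ so that the numbers $\delta|w_a|$ with $a\in L\setminus S$ are integers with greatest common divisor $1$. Then
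\[
\sum_{a\in S}\delta w_a\,a-\delta\n=\sum_{a\in L\setminus S}\delta|w_a|\,a\in\bar N .
\]
The point $x$ lies over $\cZ'$, so $S\cup\{\n\}$ is part of a basis of $\bar N$ by Lemma~\ref{low dimension}(b). Hence $\delta$ and all $\delta w_a$ are integers, and $v$ is a lattice point. By the second expression in \eqref{truncation}, $v$ lies over a cone of $\Sigma'$ and has coefficient $-\delta$ on $e_j$. So ($*$) gives $\langle\m,v\rangle\ge2$.

The orbit of $x$ defines a graded homomorphism $R/J\to\C[s]$, where $\deg s=1$. By the choice of $\delta$, its cokernel is finite-dimensional. Its kernel has dimension at most one as an $R$-module, so the induced map on $H^1_{R_+}$ is surjective. Thus $H^1_{R_+}(R/J)$ is nonzero in degree $-1$, contradicting \eqref{vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geometric}]
The general implications are Proposition~\ref{CY criterion}. If $\dim\cZ\le2$, then (a) holds by Lemma~\ref{low dimension}(a). If $r=1$ or $\dim\cZ=3$, then (d) implies (a) by Propositions~\ref{hypersurfaces} and~\ref{threefolds}.
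\end{proof}

\section{Examples and applications}

\subsection{A quartic with non-reflexive Newton polytope}

Let $\cZ\subset\mathbb P^3$ be defined by a generic combination of
\[
x_0^2x_1^2,\quad x_0^2x_2^2,\quad x_0^2x_3^2,\quad x_1^3x_2,\quad x_2^3x_3,\quad x_3^3x_1 .
\]
It is singular at $(1:0:0:0)$. The six exponents span a three-dimensional polytope and have average $(1,1,1,1)$, so $0\in\op{int}\Delta$. The weight vector $(3,2,0,6)$ defines a facet at lattice distance $11-6=5$ from this point. So $\Delta$ is not reflexive, and \cite[Theorem 1.2]{KM} does not apply. Its conclusion of a resolution by a smooth Calabi-Yau holds nonetheless, by Theorem~\ref{geometric} and Corollary~\ref{CY corollary}.

\subsection{A quintic with one node}\label{quintic}

Let $\cZ\subset\mathbb P^4$ be defined by $x_0^3g_2+x_0^2g_3+x_0g_4+g_5$, where $g_k$ is a generic form of degree $k$ in $x_1,\dots,x_4$. Represent $n\in N$ by $(c_0,\dots,c_4)\in\Z_{\ge0}^5$ with some entry zero. Then
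\[
\theta(n)=c_0+\dots+c_4-2\min(c_1,\dots,c_4).
\]
This is positive for $n\neq0$, and equals $1$ only on the five rays of $\mathbb P^4$. So we may take $\cZ'=\cZ$ in Proposition~\ref{threefolds}. As $\cZ$ is singular, conditions (a)--(d) all fail.

Thus $\cM(W)$ is a crepant categorical resolution, but no exoflop resolution is Calabi-Yau. A small resolution of $\cZ$ exists as an algebraic space, and its derived category is Calabi-Yau. So $\cM(W)$ does not embed in it, and Theorem~\ref{main}(ii) cannot be extended to all crepant categorical resolutions. Crossley \cite{Crossley} describes a similar phenomenon for nodal curves.

\subsection{A Calabi-Yau resolution without a smooth complete intersection}\label{fourfold}

Let $\Gm^2$ act with the following weights:
\[
\begin{array}{cccccccc|cc}
x_1&x_2&x_3&y_1&y_2&y_3&s_1&s_2&u_1&u_2\\ \hline
2&1&1&0&0&0&1&1&-4&-2\\
0&0&0&2&1&1&1&1&-2&-4
\end{array}
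\]
Let $f_1$ and $f_2$ be generic polynomials in $x,y,s$ of bidegrees $(4,2)$ and $(2,4)$. For coprime binary quadrics $a$ and $b$, we have
\[
f_1\equiv x_1a(s)\mod(x_1,x_2,x_3)^2,\qquad f_2\equiv y_1b(s)\mod(y_1,y_2,y_3)^2 .
\]
The action on the first eight coordinates has two GIT chambers, exchanged by the symmetry between $x$ and $y$. Let $\cZ$ be the Calabi-Yau fourfold in the quotient of $\{x\neq0,\ (y,s)\neq0\}$. It is singular along the curve $y=b(s)=f_1=0$, where $df_2=0$. The fourfold in the other chamber is singular for the same reason.

We first compute $\nu$. Here $N$ is $\Z^8$ modulo the two rows of weights. Given an integral vector, subtract $\alpha$ times the first row and $\beta$ times the second, so that the $x$-entries and the $y$-entries each have minimum zero. Then $\alpha,\beta\in\frac12\Z$. Call the result $c$, and put $\gamma=\min(c_{s_1},c_{s_2})$. The least $c$-weight of a monomial of either $f_i$ is $\min(0,2\gamma)$. Hence
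\[
\theta=\sum_ic_{x_i}+\sum_ic_{y_i}+|c_{s_1}-c_{s_2}|+2|\gamma| .
\]
This is positive unless $c=0$, so $0\in\op{int}\Delta$. If $(\alpha,\beta)\notin\Z^2$, then two of $\alpha$, $\beta$, $\alpha+\beta$ are not integers. Each of these contributes at least $1$ to $\theta$, through $c_{x_2}+c_{x_3}$, $c_{y_2}+c_{y_3}$ and $2|\gamma|$ respectively. So $\theta=1$ only on the eight basis vectors, and $\nu$ consists of the ten generators in the table.

Condition (a) fails. By Lemma~\ref{same m}, the model of a Calabi-Yau fourfold with potential $W$ has generators in $\nu$. Every nonzero relation on $\nu$ involves at least five points, so $e_1+e_2$ is the only way to write $\n$ as a sum of two of them. The fourfold therefore comes from one of the two chambers above, and is singular.

Condition (d) holds. At a critical point in the orbit of a boundary cone, some nonconstant invariant monomial is nonzero. So it suffices to show that, at each critical point of $W$ in $\A^{10}$, the weights of the nonzero coordinates lie in an open half-plane. Up to symmetry there are four cases.
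\begin{itemize}
\item If $x\ne0$ and $y\neq0$, then $u_1=u_2=0$ by Bertini's theorem. The functional $(1,1)$ is positive on $x,y,s$.
\item If $y=0$, $x\ne0$ and $s\neq0$, then $u_1=0$ by Bertini's theorem for $f_1|_{y=0}$. The functional $(3,-2)$ is positive on $x,s,u_2$.
\item If $x=y=0$ and $s\neq0$, then $u_1a(s)=u_2b(s)=0$. By symmetry we may assume $u_1=0$, and $(3,-2)$ works again.
\item If $y=s=0$, the functional $(1,-3)$ is positive on $x,u_1,u_2$.
\end{itemize}
Thus $\cM(W)$ is a four-dimensional Calabi-Yau category resolving $\cZ$, although every Calabi-Yau fourfold with potential $W$ is singular.

\subsection{Birationality}

For Batyrev-Borisov multiple mirrors, the next statement is due to Li \cite{Li} and Clarke \cite{Clarke}. We follow Li's idea of mapping both complete intersections to a determinantal locus. Minimality supplies the dimension estimates that this requires.

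\begin{proposition}\label{birational}
For generic coefficients, any two minimal complete intersections $\cZ$ and $\cZ'$ with potential $W$ have isomorphic dense open substacks.
\end{proposition}

\begin{proof}
There are finitely many minimal fans, so we may fix the two models.

\emph{Reduction to the torus.} Let $\tau\in\Sigma$ be nonzero, and let $I$ index the $f_i$ that vanish identically on $O_\tau$. The point $\sum_{\rho\in\tau}v_\rho-\sum_{i\in I}e_i$ is a nonzero lattice point of $\sigma_W^\vee$. Minimality gives $|\tau|-|I|\ge1$, so $\dim(\cZ\cap O_\tau)<d-r$. Hence the part $\cZ^\circ$ of $\cZ$ in the open torus is dense, and likewise for $\cZ'$.

\emph{The matrices.} Let $\n=\sum e_i=\sum e'_j$ be the two splittings, and let $\ell=\ell_\kappa$ for a maximal cone of $\Sigma_{-D}$. Since $\langle\ell,\n\rangle=r$ and $\langle\ell,e'_j\rangle\ge1$, we have $r'\le r$. By symmetry $r'=r$, and so $\langle\ell,e'_j\rangle=1$ for all $j$.

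Each $m\in\Xi$ pairs to $1$ with exactly one $e_i$ and one $e'_j$, and to $0$ with the others. Call $(i,j)$ its type. The types are the edges of a bipartite graph. For a set $J$ of indices $j$, with set of neighbors $I(J)$, the point
\[
\sum_{i\in I(J)}e_i-\sum_{j\in J}e'_j
\]
lies in $\sigma_W^\vee$. It is zero exactly when $I(J)\sqcup J$ is a union of connected components. Pairing with $\ell$ shows that each component $I_k\sqcup J_k$ has $|I_k|=|J_k|$, and that
\begin{equation}\label{hall}
|I(J)|>|J|\quad\text{for }\emptyset\neq J\subsetneq J_k .
\end{equation}

If $\sum\alpha_ie_i+\sum\beta_je'_j$ is a lattice point, then $\alpha_i+\beta_j\in\Z$ on every edge. If it is zero, then $\alpha_i+\beta_j=0$ on every edge. So the $e_i$ and $e'_j$ generate a saturated sublattice of $\bar N$, with one relation for each component. Choose a complement, with torus $T_0$. Then $W=\sum u_iP_{ij}(z)u'_j$ with $z\in T_0$, where $P_{ij}$ collects the terms of type $(i,j)$. The matrix $P$ has a square block $P_k$ for each component, and
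\[
\cZ^\circ=\Big\{(z,([u'_k])_k)\in T_0\times\prod_k\mathbb P^{|J_k|-1}\ \Big|\ P_k(z)u'_k=0\text{ for all }k,\ \text{all }u'_j\neq0\Big\}.
\]
The torus part of $\cZ'$ has the same description with left kernels.

\emph{The determinantal locus.} Let $V_k$ be the space of matrices supported on the edges of the $k$-th component. Stratify $\{(P,[u'])\mid P \in V_k,\ Pu'=0\}$ by the support $J$ of $u'$. Each stratum is irreducible of dimension $\dim V_k-|I(J)|+|J|-1$. By \eqref{hall}, this is $\dim V_k-1$ for $J=J_k$ and is smaller otherwise.

These strata map onto $\{\det=0\}\subseteq V_k$, all of whose components have dimension at least $\dim V_k-1$. So $\{\det=0\}$ is an irreducible hypersurface. Its general member has a one-dimensional kernel, spanned by a vector with no zero entry. By symmetry the same holds for the left kernel. The right and left strata of full support thus have dense open subsets that are isomorphic over $V_k$.

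The map $\C^\Xi\times T_0\to\prod_kV_k$, $(c,z)\mapsto P(z)$, is smooth, being linear and surjective for each $z$. Pulling back along it gives isomorphic dense open subsets of the two universal families over $\C^\Xi$. They remain dense in the fiber over a generic $c$.
\end{proof}

We do not know whether (c) implies (b) in Theorem~\ref{geometric}. The example of \S\ref{fourfold} is the first case to decide.

\begin{question}
Is the Calabi-Yau category of \S\ref{fourfold} equivalent to the derived category of a smooth projective Deligne-Mumford stack?
\end{question}

\begin{thebibliography}{ACG26}

\bibitem[ACG19]{ACG19} M. Artebani, P. Comparin and R. Guilbot, \emph{Quasismooth hypersurfaces in toric varieties}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1802.06594.

\bibitem[ACG26]{ACG26} M. Artebani, P. Comparin and R. Guilbot, \emph{Calabi-Yau complete intersections associated to good pairs of generalized nef partitions}, arXiv:2602.14851.

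\bibitem[Asp15]{Aspinwall} P. S. Aspinwall, \emph{Exoflops in two dimensions}, J. High Energy Phys. (2015), no. 7.

\bibitem[BFK19]{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019); arXiv:1203.6643.

\bibitem[Bat20]{Batyrev} V. V. Batyrev, \emph{Canonical models of toric hypersurfaces}, arXiv:2008.05814.

\bibitem[Cla16]{Clarke} P. Clarke, \emph{Birationality and Landau-Ginzburg models}, arXiv:1608.07917.

\bibitem[CLS11]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[Cro25]{Crossley} C. Crossley, \emph{A categorical flop in dimension one}, arXiv:2505.06940.

\bibitem[DFK18]{DFK} C. F. Doran, D. Favero and T. L. Kelly, \emph{Equivalences of families of stacky toric Calabi-Yau hypersurfaces}, Proc. Amer. Math. Soc. \textbf{146} (2018).

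\bibitem[FKK25]{FKK} D. Favero, D. Kaplan and T. L. Kelly, \emph{Kuznetsov categories for gauged linear sigma models}, arXiv:2512.18402.

\bibitem[FK17]{FK14} D. Favero and T. L. Kelly, \emph{Proof of a conjecture of Batyrev and Nill}, Amer. J. Math. \textbf{139} (2017); arXiv:1412.1354.

\bibitem[FK18]{FK18} D. Favero and T. L. Kelly, \emph{Fractional Calabi-Yau categories from Landau-Ginzburg models}, Algebr. Geom. \textbf{5} (2018); arXiv:1610.04918.

\bibitem[FK19]{FK19} D. Favero and T. L. Kelly, \emph{Derived categories of BHK mirrors}, Adv. Math. \textbf{352} (2019).

\bibitem[HL15]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[Hir17]{Hirano} Y. Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau-Ginzburg models}, Compos. Math. \textbf{153} (2017).

\bibitem[HS26]{HS} X. Hu and M. Schimpf, \emph{Minimal categorical resolutions need not exist}, arXiv:2612.34707.

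\bibitem[KM24]{KM} T. L. Kelly and A. Malter, \emph{Toric exoflops and categorical resolutions}, arXiv preprint, July 2024.

\bibitem[Kho16]{Khovanskii} A. G. Khovanskii, \emph{Newton polytopes and irreducible components of complete intersections}, Izv. Math. \textbf{80} (2016).

\bibitem[Kuz08]{Kuz08} A. Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. (N.S.) \textbf{13} (2008).

\bibitem[Li13]{Li} Z. Li, \emph{On the birationality of complete intersections associated to nef-partitions}, arXiv:1310.2310.

\bibitem[Mal22]{Malter} A. Malter, \emph{A derived equivalence of the Libgober-Teitelbaum and the Batyrev-Borisov mirror constructions}, arXiv:2207.02053.

\bibitem[Orl04]{Orlov} D. Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004).

\end{thebibliography}
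\end{document}
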